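# Cut sketches for balanced digraphs by coin flips on cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Cen, Cheng, Panigrahi and Sun: β-balanced digraphs have for-each cut sketches of $\tilde O(n\sqrt\beta/\varepsilon)$ bits, computable in near-linear time, and $\Omega(n\sqrt{\beta/\varepsilon})$ bits are necessary. The algorithm splits the vertices at random and rounds the weights along arbitrary cycles. Its analysis is one second-moment calculation. The sketch is a reweighted subgraph, and a query is answered by evaluating the cut in that subgraph.

## 1. The theorem and previous proofs

Let $G=(V,E,w)$ be a digraph with $n$ vertices, $m\le n^2$ arcs and positive weights. For $S\subseteq V$, let $w(S,\bar S)$ be the total weight of the arcs leaving $S$. A strongly connected digraph is **β-balanced** if $w(\bar S,S)\le\beta\,w(S,\bar S)$ for every $S$.

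A **$(1\pm\varepsilon)$ for-each cut sketch** is a random bit string from which, for each fixed $S$, a decoder recovers $w(S,\bar S)$ within a factor $1\pm\varepsilon$ with probability at least $2/3$. Taking the median over independent copies boosts this probability.

We prove both halves of Theorem 1.1 of Cen et al. [1].

**Theorem 1.** Let $\beta\ge1$ and $0<\varepsilon<1$.

**(a)** Every β-balanced digraph with weights in $[1,\mathrm{poly}(n)]$ has a $(1\pm\varepsilon)$ for-each cut sketch of $O(n\sqrt\beta\,\varepsilon^{-1}\log^{5/2}n)$ bits. Given β, it can be computed in $O(m\log n)$ time.

**(b)** If $\sqrt{\beta/\varepsilon}\le n/2$, then every $(1\pm\varepsilon)$ for-each cut sketch for $n$-vertex β-balanced digraphs needs $\Omega(n\sqrt{\beta/\varepsilon})$ bits in the worst case.

Running times count operations on $O(\log(n/\varepsilon))$-bit words, including uniform random choices.

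### Previous proofs

Cen et al. [1] build on the undirected sketches of [2, 3]. They split the arcs into weight classes, repeatedly apply the expander decomposition of Saranurak and Wang [4], store the arcs at low-degree vertices, and sample the rest. Their decoder works from the smaller side of the cut in each expander. Their near-linear-time construction has a factor $\log^{9/2}n$ in its size, and their existence proof has $\log^3 n$.

The simplest previous proof of the upper bound that I know is due to Liu, Nguyen, Shah and Woodruff [5]. They hash tails and heads independently into $k$ buckets, which divides the arcs into $k^2$ cells. For each vertex and each cell it meets, they keep an exact counter, a Cauchy sketch of the $\ell_1$ norm, and an $\ell_1$-sampler. In each cell, the decoder uses the counters to find the lighter direction of the cut. It then estimates the weight in that direction by multiplying two independent estimators. Their sketch also works in turnstile streams, a setting we do not address.

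Cheng, Li, Lin, Tai, Woodruff and Zhang [6] improved the lower bound to $\tilde\Omega(n\sqrt\beta/\varepsilon)$ when $\sqrt\beta/\varepsilon\le n/2$. Their argument is longer and uses Hadamard matrices. We do not reprove that improvement.

### What is new

We take from [5] the hashing of tails and heads, and the use of the fact that degrees determine the difference between the two directions of a cut. Random rounding along alternating cycles is also known. Doerr et al. [7] use it to round matrices one bit at a time. Chu et al. [8] use it for sparsification, where they need the cycles to be short.

The new observation is that **after hashing, arbitrary cycles will do**. Rounding along an alternating cycle changes both directions of a cut by the same amount. The change is therefore at most the cycle's weight in the *lighter* direction, and the algorithm never needs to know which direction that is.

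This removes the norm sketches, samplers, counters and cell-by-cell decoder of [5]. It also needs no expanders or short cycle decompositions. The only graph subroutine is deleting cycles until a forest remains, and the only probabilistic tool is Chebyshev's inequality. Unlike the sketches of [1, 5], ours answers a query with the plain cut value of a sparse subgraph.

Our proof of (b) is a compact variant of the encodings in [1, 6]. It uses regular bipartite graphs so that one construction covers every $\beta\ge1$.

## 2. The upper bound

The core statement needs no balance assumption.

**Theorem 2.** Let $G$ be a digraph with nonnegative integer weights of total less than $2^L$, and let $k\ge1$ be an integer. In $O((m+nk)L)$ time one can compute random nonnegative integer weights $w'$ on the same arcs such that:

1. Every vertex keeps its weighted in-degree and out-degree.
2. Every $w'_e$ is less than $2^L$, and for each $i$, fewer than $2nk$ arcs have bit $i$ of $w'_e$ equal to 1. In particular, at most $2nkL$ arcs have nonzero weight.
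3. For every $S\subseteq V$, we have $\mathbb E\,w'(S,\bar S)=w(S,\bar S)$ and
$$\operatorname{Var}w'(S,\bar S)\le\big((1+k^{-2})^L-1\big)\,w(S,\bar S)\,w(\bar S,S).$$

### The algorithm

For $i=0,1,\dots,L-1$, perform the following round with fresh randomness.

> **Split.** Choose independent, uniformly random functions $g,h:V\to[k]$. Form an undirected bipartite graph with left nodes $V\times[k]$ and right nodes $[k]\times V$. Each arc $(u,v)$ whose current weight has bit $i$ equal to 1 becomes an edge joining the left node $(u,h(v))$ to the right node $(g(u),v)$.
>
> **Find cycles.** Remove edge-disjoint cycles from this graph until a forest remains.
>
> **Flip.** Around each removed cycle, alternately add $2^i$ to and subtract $2^i$ from the arc weights. Choose the starting sign by an independent fair coin for each cycle.

The cycles have even length because the graph is bipartite, so the last step is well defined.

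### Proof of Theorem 2

**Degrees.** An arc on a cycle has weight at least $2^i$, so weights stay nonnegative. The edges at a left node represent arcs with a common tail, and those at a right node represent arcs with a common head. The two changes made by a cycle cancel at each of its nodes. So each flip preserves all out-degrees and in-degrees.

**Sparsity.** If bit $i$ of a number is 1, then adding or subtracting $2^i$ clears that bit and leaves the lower bits alone. After round $i$, therefore, bit $i$ is set only on the edges of a forest with $2nk$ nodes. Later rounds do not change this bit. The total weight is preserved, so no weight reaches $2^L$.

**Variance.** Fix $S$. Let $X_i$ and $Y_i$ be the weights leaving and entering $S$ after $i$ rounds. For any weights,
$$w(S,\bar S)-w(\bar S,S)=\sum_{v\in S}\big(\deg^{\rm out}(v)-\deg^{\rm in}(v)\big).$$
Hence each flip changes the leaving and entering weights *by the same amount*.

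Condition on the weights $w_e$ at the start of round $i$. For a cycle $C$ of this round, write the common change as $\sigma_C\delta_C$, where $\sigma_C=\pm1$ is its coin. Let $X_C$ and $Y_C$ be the total weights of the arcs of $C$ that leave and enter $S$. No arc changes by more than its own weight, so $|\delta_C|\le X_C$ and $|\delta_C|\le Y_C$. Thus
$$\delta_C^2\le X_CY_C. \tag{1}$$

Give each arc $(u,v)$ the *colour* $(g(u),h(v))$. Adjacent edges of the bipartite graph have the same colour, so every cycle is monochromatic. An arc $e$ leaving $S$ and an arc $f$ entering $S$ have different tails and different heads. They therefore get the same colour with probability exactly $k^{-2}$.

The total change $\Delta=\sum_C\sigma_C\delta_C$ has mean zero. By the independence of the coins and (1),
$$
\mathbb E\,\Delta^2=\mathbb E\sum_C\delta_C^2
\le\mathbb E\sum_CX_CY_C
\le\sum_{\substack{e\text{ leaves }S\\ f\text{ enters }S}}w_ew_f\Pr[e,f\text{ have the same colour}]
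=\frac{X_iY_i}{k^2}.
$$
Since $X_{i+1}=X_i+\Delta$ and $Y_{i+1}=Y_i+\Delta$, under the same conditioning we get
$$\mathbb E[X_{i+1}Y_{i+1}]=X_iY_i+\mathbb E\,\Delta^2\le(1+k^{-2})X_iY_i.$$

Iterating over the rounds gives $\mathbb EX_L=X_0$, $\mathbb EY_L=Y_0$ and $\mathbb E[X_LY_L]\le(1+k^{-2})^LX_0Y_0$. Finally, $X_L-Y_L$ is a constant, so
$$\operatorname{Var}X_L=\operatorname{Cov}(X_L,Y_L)\le\big((1+k^{-2})^L-1\big)X_0Y_0.$$

**Time.** To find the cycles, grow a path edge by edge. When it closes a cycle, remove the cycle and continue from the rest of the path. At a dead end, set the last edge aside and back up. Start a new path when necessary.

Each edge enters and leaves the path once. The edges set aside form a forest, because each was pendant in the remaining graph when it was set aside. So a round takes $O(m+nk)$ time. ∎

### Proof of Theorem 1(a)

Put $q=\lceil3/\varepsilon\rceil$ and replace each $w_e$ by the integer $\lceil qw_e\rceil$. Apart from scaling by $q$, this multiplies every cut value by a factor in $[1,1+\varepsilon/3]$. The rounded graph is therefore $\frac43\beta$-balanced. Its total weight is less than $2^L$ for some $L=O(\log(n/\varepsilon))$.

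If $\varepsilon<1/n$, store the rounded graph, using $O(n^2L)=O(n\varepsilon^{-1}\log n)$ bits. Otherwise $L=O(\log n)$, and we set
$$k=\big\lceil 9\sqrt{\beta L}/\varepsilon\big\rceil .$$
If $m\le nk$, again store the rounded graph. If $m>nk$, apply Theorem 2, which takes $O(mL)$ time. Store $q$ and, for each bit position, the list of arcs having that bit set. In either case the size is
$$O(nkL\log n)=O\big(n\sqrt\beta\,\varepsilon^{-1}\log^{5/2}n\big)\text{ bits}.$$

Answer a query $S$ with $X'/q$, where $X'$ is its cut value in the stored graph. Let $X$ be its cut value in the rounded graph. Trivial cuts are answered exactly, so assume $X>0$. Since $L\le k^2$, we have $(1+k^{-2})^L-1\le2L/k^2$. Chebyshev's inequality gives
$$
\Pr\Big[|X'-X|>\frac\varepsilon3X\Big]
\le\frac{(2L/k^2)\cdot\frac43\beta X^2}{\varepsilon^2X^2/9}
=\frac{24\beta L}{k^2\varepsilon^2}<\frac13 .
$$
So with probability at least $2/3$, the ratio of the answer to the original cut value lies between $1-\varepsilon/3$ and $(1+\varepsilon/3)^2\le1+\varepsilon$. ∎

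## 3. The lower bound

We encode $N$ bits in a β-balanced digraph so that each bit can be read by one cut query. We may assume $n\ge4$, since smaller $n$ affects only the constant. Put
$$x=\tfrac14\sqrt{(1-\varepsilon)\beta/\varepsilon}\le n/8,\qquad r=\lceil x\rceil .$$
Either $r=1$ or $r\le2x$. In both cases $4r\le n$ and $r(r-1)\le2x^2$.

**Encoding.** Take $\lfloor n/(4r)\rfloor$ disjoint blocks of $4r$ vertices. Divide each block into two sides $A$ and $B$, each consisting of $r$ pairs of vertices. For every pair $\{u,u'\}$ of $A$ and every pair $\{v,v'\}$ of $B$, encode one bit $z$:

- if $z=1$, use the edges $uv$ and $u'v'$;
- if $z=0$, use the edges $uv'$ and $u'v$.

Whatever the bits are, each block is an $r$-regular bipartite graph with $2r^2$ edges. The total number of bits is
$$N=\lfloor n/(4r)\rfloor\,r^2\ge nr/8\ge nx/8.$$

Replace every edge by an arc of weight β from $A$ to $B$ and a reverse arc of weight 1. For strong connectivity, add a fixed directed cycle through all $n$ vertices, with weight $(1-\varepsilon)/(2n)$ on each arc. Each pair of opposite arcs satisfies the balance inequality for every cut, and the cycle crosses every cut equally in both directions. So the digraph is β-balanced.

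**Decoding.** To read the bit $z$ that governs the edge $uv$, query $S=\{u\}\cup(B\setminus\{v\})$. The arcs leaving $S$ are:

- the arc $u\to v$ of weight β, if $z=1$;
- one unit arc for each of the $2r^2-2r+z$ edges of the block that avoid both $u$ and $v$;
- arcs of the fixed cycle, of known total weight $c\le(1-\varepsilon)/2$.

The cut value is thus $P+(\beta+1)z$, where $P=2r(r-1)+c$ does not depend on the encoded bits. Moreover,
$$2\varepsilon P\le8\varepsilon x^2+\varepsilon(1-\varepsilon)=(1-\varepsilon)(\beta/2+\varepsilon)<(1-\varepsilon)(\beta+1).$$
This rearranges to $(1+\varepsilon)P<(1-\varepsilon)(P+\beta+1)$. So a $(1\pm\varepsilon)$ estimate of the cut determines $z$.

**Counting.** Choose the bits $Z=(z_1,\dots,z_N)$ uniformly at random, and let $M$ be the sketch. Each bit can be recovered from $M$ with probability at least $2/3$. Fano's inequality gives $H(z_j\mid M)\le H_2(1/3)<0.92$, where $H_2$ is the binary entropy function. Therefore
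$$H(M)\ge H(Z)-H(Z\mid M)\ge N-\sum_jH(z_j\mid M)\ge0.08N.$$
The worst-case length of the sketch is thus
$$\Omega\Big(n\sqrt{(1-\varepsilon)\beta/\varepsilon}\Big).$$
This proves (b) whenever ε is bounded away from 1. In that range the hard instances, after scaling, have weights in $[1,O(n^3)]$.

**The degenerate range $\varepsilon\to1$.** Statement (b), as in [1], does not restrict the weights, and it remains true in this range for a trivial reason. Scale a directed cycle by $t^j$, where $t>(1+\varepsilon)/(1-\varepsilon)$ and $j\in\{1,\dots,J\}$. One query identifies $j$ with probability at least $2/3$. By Fano's inequality this requires $\Omega(\log J)$ bits, and $J$ is arbitrary. ∎

For polynomially bounded weights, some dependence on $1-\varepsilon$ is unavoidable. If all weights are at least 1, their total is at most $W$, and $1-\varepsilon\le1/W$, then the constant answer 1 is valid for every nontrivial cut.

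## References

[1] R. Cen, Y. Cheng, D. Panigrahi, K. Sun. *Sparsification of directed graphs via cut balance.* ICALP 2021. arXiv:2006.01975.

[2] A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. P. Woodruff, Q. Zhang. *On sketching quadratic forms.* ITCS 2016. arXiv:1511.06099.

[3] A. Jambulapati, A. Sidford. *Efficient $\tilde O(n/\varepsilon)$ spectral sketches for the Laplacian and its pseudoinverse.* SODA 2018.

[4] T. Saranurak, D. Wang. *Expander decomposition and pruning: faster, stronger, and simpler.* SODA 2019.

[5] Y. P. Liu, H.-A. Nguyen, V. Shah, D. P. Woodruff. *A nearly optimal min-cut algorithm for dynamic streams.* arXiv:2610.34097, 2026.

[6] Y. Cheng, M. Li, H. Lin, Z.-Y. Tai, D. P. Woodruff, J. Zhang. *Tight lower bounds for directed cut sparsification and distributed min-cut.* PODS 2024. arXiv:2406.13231.

[7] B. Doerr, T. Friedrich, C. Klein, R. Osbild. *Unbiased matrix rounding.* SWAT 2006.

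[8] T. Chu, Y. Gao, R. Peng, S. Sachdeva, S. Sawlani, J. Wang. *Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions.* FOCS 2018.
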